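\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}

\title{Ramsey--Tur\'an tiling thresholds for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph on $k$ vertices and let $\tau_r(F)$ be the minimum degree threshold for $F$-factors in $n$-vertex graphs whose $K_r$-free sets have size $o(n)$. We prove that
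\[\frac{1}{1-\tau_r(F)}\le\max\Big\{2,\ \frac kr,\ 1+\frac{\delta(F)-1}{r}\Big\}\]
for every $F$ and every $2\le r<k$. We then show that this is asymptotically an equality, as $r\to\infty$, for every connected $F$ whose bipartite holes have size $o(r)$. This determines the threshold asymptotically for almost all graphs $F$ whenever $r\gg\log k$. In particular, the formula $\max\{\frac12,1-\frac rk\}$, which was proposed for cliques and fails for them, is asymptotically correct for almost all graphs.

The lower bound comes from a classification of Ramsey--Tur\'an graphs for large $r$. If $H$ has $xr$ vertices and no large bipartite hole, then the limits of $H$-free graphs with sublinear $r$-independence number are, asymptotically, exactly the graphons $W$ satisfying $\sum_{l}\prod_{j<l}W(z_j,z_l)\le x$. It follows that the largest $K_s$-density of such graphs tends to $(1-1/x)^{\binom s2}$.
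\end{abstract}

\section{Introduction}

An \emph{$F$-tiling} in a graph $G$ is a family of vertex-disjoint copies of $F$. It is an \emph{$F$-factor} if it covers $V(G)$. The minimum degree that forces an $F$-factor was found by Hajnal and Szemer\'edi~\cite{HS} when $F$ is a clique, and by K\"uhn and Osthus~\cite{KO}, up to an additive constant, for every $F$. The extremal graphs have large independent sets, and Ramsey--Tur\'an theory asks what happens when these are forbidden. Following~\cite{EHSS}, we write $\alpha_r(G)$ for the largest size of a $K_r$-free set of vertices in $G$. The next problem goes back to Balogh, Molla and Sharifzadeh~\cite{BMS} and Nenadov and Pehova~\cite{NP}. Its systematic study for general $F$ was proposed by Han, Morris, Wang and Yang~\cite{HMWY}.

\begin{problem}\label{p:main}
Given $F$ and $r$, how large must $\delta(G)$ be to force an $F$-factor in an $n$-vertex graph $G$ with $\alpha_r(G)=o(n)$?
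\end{problem}

\begin{defn}
For a $k$-vertex graph $F$, let $\tau_r(F)$ be the infimum of all $\eta$ with the following property. There is $\alpha>0$ such that, for all large $n\in k\mathbb N$, every $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha n$ has an $F$-factor.
\end{defn}

Most work on Problem~\ref{p:main} concerns cliques. The equality
\begin{equation}\label{eq:guess}
\tau_r(K_k)=\max\Big\{\frac12,\ 1-\frac rk\Big\}
\end{equation}
holds for $r=2$ \cite{BMS,KnS}, for $r=k-1$ \cite{NP} and for $r=k-2$ \cite{CHY}. It was asked in~\cite{KnS,NP} whether it always holds, and a version for tilings with a bounded leftover was conjectured in~\cite{HMWY}. Chang, Han, Kim, Wang and Yang~\cite{CHKWY} showed that it does not. For $\frac34k\le r<k$ they proved that $\tau_r(K_k)=1/(2-\varrho_r(K_{k-1}))$, where $\varr_{}$\kern0pt is the Ramsey--Tur\'an density defined in Section~\ref{sec:limits}. The obstruction is a single vertex that lies in no copy of $K_k$. Han, Hu, Wang and Yang~\cite{HHWY} treated all $r$ and $k$ under a stronger, quantitative bound on $\alpha_r(G)$.

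Much less is known for other graphs. Trees and cycles are handled in~\cite{HMWY}, where the general case is raised as a challenge. For $r=2$, Chen, Han, Wang and Yang~\cite{CHWY} proved an upper bound in terms of vertex arboricity.

\subsection{Our results}

For a $k$-vertex graph $F$ put
\[M_r(F):=\max\Big\{2,\ \frac kr,\ 1+\frac{\delta(F)-1}{r}\Big\}.\]
Our first result holds for every graph and needs no assumption that $r$ is large.

\begin{theorem}\label{thm:upper}
For every $k$-vertex graph $F$ and every $2\le r<k$ we have $\tau_r(F)\le1-1/M_r(F)$.
\end{theorem}

For $F=K_k$ and $r\in\{2,k-2,k-1\}$ this gives the upper bounds in~\eqref{eq:guess}. It also shows that the right-hand side of~\eqref{eq:guess} is the exact threshold, for each $r$, for a natural family of graphs which includes the cliques when $r=2$.

\begin{cor}\label{cor:exact}
Let $2\le r<k$. If $F$ is a $(k-r+1)$-connected graph on $k$ vertices with $\delta(F)=k-r+1$, then $\tau_r(F)=\max\{\frac12,1-\frac rk\}$. This applies to every complete multipartite graph on $k$ vertices whose largest part has size $r-1$.
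\end{cor}

A \emph{bipartite hole} of size $h$ is a pair of disjoint $h$-sets of vertices with no edge between them. Let $\alpha^*(F)$ be the largest size of a bipartite hole in $F$. Our main result says that Theorem~\ref{thm:upper} is asymptotically sharp for all connected graphs without large holes.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\beta>0$ such that the following holds. If $F$ is a connected graph on $k>r$ vertices and $\alpha^*(F)+1\le\beta r$, then
\[(1-\eps)M_r(F)\le\frac1{1-\tau_r(F)}\le M_r(F).\]
\end{theorem}

Thus the threshold depends, asymptotically, on nothing but the order and the minimum degree of $F$. For fixed $\rho\in(0,1)$, the random graph $G(k,\rho)$ is with high probability connected, has minimum degree $(\rho+o(1))k$, and has no bipartite hole larger than $O(\log k)$. So we obtain the following.

\begin{cor}\label{cor:random}
Fix $\rho\in(0,1)$ and let $r=r(k)<k$ satisfy $r/\log k\to\infty$. With high probability $F=G(k,\rho)$ satisfies
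\[\frac1{1-\tau_r(F)}=(1+o(1))\max\Big\{2,\ \frac kr,\ 1+\frac{\rho k}r\Big\}.\]
In particular, taking $\rho=\frac12$, almost all $k$-vertex graphs have $\tau_r(F)=\max\{\frac12,1-\frac rk\}+o(1)$.
\end{cor}

\subsection{Limits of Ramsey--Tur\'an graphs}\label{sec:limits}

To match the third term of $M_r(F)$ we need dense graphs with small $r$-independence number that avoid a given graph $H$. We describe all such graphs asymptotically. We use the language of graphons, for which see~\cite{Lov}.

Let $\cW_r(H)$ be the set of graphons that are limits of $H$-free graphs $G_n$ with $v(G_n)\to\infty$ and $\alpha_r(G_n)=o(v(G_n))$. For a graphon $W$, let $\kappa(W)$ be the least $x\in[1,\infty]$ such that, for every $s$,
\[\sum_{l=1}^s\prod_{j<l}W(z_j,z_l)\le x\qquad\text{for almost all }(z_1,\dots,z_s).\]
Let $\cK_x:=\{W:\kappa(W)\le x\}$. If $W$ takes only the values $0$ and $1$, then $\kappa(W)$ is its clique number. The constant graphon $d$ has $\kappa=1/(1-d)$.

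\begin{theorem}\label{thm:limit}
Fix $x>1$. Let $r\to\infty$, and let $H_r$ be graphs with $v(H_r)=(x+o(1))r$ and $\alpha^*(H_r)=o(r)$. Then $\cW_r(H_r)\to\cK_x$ in the Hausdorff metric given by the cut distance.
\end{theorem}

In this regime, then, every Ramsey--Tur\'an problem about a continuous graph parameter becomes an optimisation over $\cK_x$. As an example we count cliques. Let $\varrho_r^s(H)$ be the supremum of the $K_s$-densities of graphons in $\cW_r(H)$. Then $\varrho_r(H):=\varrho^2_r(H)$ is the usual Ramsey--Tur\'an density, normalised by $\binom n2$.

\begin{cor}\label{cor:count}
In the setting of Theorem~\ref{thm:limit}, $\varrho_r^s(H_r)\to(1-1/x)^{\binom s2}$ for every $s\ge2$. This value is attained in $\cK_x$ by the constant graphon $1-1/x$.
\end{cor}

Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} proved that $\varrho_r(K_q)\le1-r/(q-1)$, and conjectured a smaller value when $q\not\equiv1\pmod r$. Balogh and Lenz~\cite{BL} and Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} gave constructions for this problem, and those in~\cite{LRSS} disprove the conjecture in infinitely many cases. Corollary~\ref{cor:count} shows that the upper bound of~\cite{EHSSS} is asymptotically sharp, even when $K_q$ is replaced by almost any graph on $q$ vertices. Clique counts for $r=2$ were studied in~\cite{BLS,GJLS}.

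\subsection*{Notation}
We write $\be_i$ for the $i$th unit vector. For a non-negative vector $\ba$ and a set $I$ of indices we write $\|\ba\|=\sum_ia_i$ and $\ba(I)=\sum_{i\in I}a_i$. Inequalities and ceilings of vectors are taken coordinatewise. In a hierarchy $a\ll b\ll c$ the constants are chosen from right to left.

\section{Proof strategy and organisation of the paper}

In this section and in Sections~\ref{sec:almost} and~\ref{sec:abs}, $F$ is a graph on $k>r\ge2$ vertices and $\eta:=1-1/M_r(F)$. The upper bound follows the absorption method and rests on three propositions. In each of them $n$ is sufficiently large and $G$ is an $n$-vertex graph with $\alpha_r(G)\le\alpha n$.

\begin{prop}[Almost perfect tilings]\label{prop:almost}
For all $\mu,\xi>0$ there is $\alpha>0$ such that, if $\delta(G)\ge(1-\frac rk+\mu)n$, then $G$ has a $K_k$-tiling covering all but at most $\xi n$ vertices.
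\end{prop}

\begin{prop}[Covering a vertex]\label{prop:cover}
For every $\mu>0$ there is $\alpha>0$ such that, if $\delta(G)\ge(\eta+\mu)n$, then every vertex of $G$ lies in a copy of $F$.
\end{prop}

\begin{prop}[Absorbing set]\label{prop:abs}
For every $\mu>0$ there are $\alpha,\xi>0$ such that, if $\delta(G)\ge(\eta+\mu)n$, then there are disjoint $A,B\subset V(G)$ with $|A|+|B|\le\mu n/(2k)$ and the following property. For every $R\subset V(G)\setminus(A\cup B)$ with $|R|\le\xi n$ and $|A\cup R|\in k\mathbb N$, the graph $G[A\cup R]$ has an $F$-factor.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mu>0$, let $\xi$ be given by Proposition~\ref{prop:abs}, and let $\alpha$ be sufficiently small. Suppose that $k$ divides $n$, that $\delta(G)\ge(\eta+\mu)n$ and that $\alpha_r(G)\le\alpha n$. Take $A$ and $B$ from Proposition~\ref{prop:abs}.

Deleting at most $\mu n/2$ vertices leaves a graph of minimum degree at least $(\eta+\mu/2)n$. So by repeated use of Proposition~\ref{prop:cover} we can cover $B$ by at most $|B|$ disjoint copies of $F$ avoiding $A$. Delete these copies and $A$. By Proposition~\ref{prop:almost}, the remaining graph has an $F$-tiling missing a set $R$ of at most $\xi n$ vertices. Since $k$ divides $|A\cup R|$, an $F$-factor of $G[A\cup R]$ completes the tiling.
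\end{proof}

Both the propositions above and our constructions are organised around the following notion.

\begin{defn}
A \emph{pattern} is a symmetric matrix $D=(d_{ij})\in[0,1]^{m\times m}$ with zero diagonal. The \emph{profile} of a sequence $i_1,\dots,i_s$ in $[m]$ is the vector
\[\sum_{l=1}^s\Big(\prod_{j<l}d_{i_ji_l}\Big)\be_{i_l}.\]
Let $\kappa(D)$ be the maximum of $\|\ba\|$ over all profiles $\ba$. We call $D$ \emph{dyadic} if there is an integer $q\ge1$ such that every off-diagonal entry is a non-negative integer power of $1-2^{-q}$.
\end{defn}

Deleting the terms of a sequence whose product is zero does not decrease the profile or change its support, and it leaves a sequence of distinct indices. Hence the maximum exists, and $\kappa(D)$ is continuous in $D$. Also $\kappa(D)=\kappa(W_D)$, where $W_D$ is the step graphon of $D$ with equal steps. Dyadic patterns are dense among all patterns.

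If $D$ records the densities of a regular partition, then a profile $\ba$ yields a clique with $ra_i$ vertices in the $i$th cluster (Lemma~\ref{lem:embed}). Our main construction shows that nothing substantially larger is forced.

\begin{prop}[Realising a pattern]\label{prop:real}
For every dyadic $m\times m$ pattern $D$ there is $C=C(D)$ such that the following holds for all integers $r\ge2$, $h\ge1$ and all $\alpha,\nu>0$. For arbitrarily large $N$ there is a graph $G$, with vertex classes $V_1,\dots,V_m$ of size $N$, such that
\begin{itemize}
\item[(G1)] $\alpha_r(G)\le\alpha mN$;
\item[(G2)] $e(G[V_i])\le\nu N^2$, and $\big|e(A,B)-d_{ij}|A||B|\big|\le\nu N^2$ for all $i\ne j$, $A\subset V_i$ and $B\subset V_j$;
\item[(G3)] every subgraph $H$ of $G$ with $\alpha^*(H)<h$ has at most $\kappa(D)r+Ch$ vertices.
\end{itemize}
\end{prop}

Section~\ref{sec:profiles} develops the properties of profiles. Propositions~\ref{prop:almost} and~\ref{prop:cover} are proved in Section~\ref{sec:almost}, and Proposition~\ref{prop:abs} in Section~\ref{sec:abs}. In Section~\ref{sec:const} we prove Proposition~\ref{prop:real}, Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}. Section~\ref{sec:graphons} contains the proofs of Theorem~\ref{thm:limit} and Corollary~\ref{cor:count}.

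\section{Profiles}\label{sec:profiles}

\subsection{Fractional tilings}

Fix a pattern $D$. For $j\in[m]$ and a vector $\ba\ge0$, define $j*\ba:=\be_j+\sum_id_{ij}a_i\be_i$. If $\ba$ is a profile then so is $j*\ba$, since it arises by putting $j$ at the front of the sequence. We have
\begin{equation}\label{eq:front}
\|j*\ba\|=\|\ba\|+1-\sum_ia_i(1-d_{ij}).
\end{equation}
Consequently, if $\ba$ has maximum norm among the profiles supported in a set $L$, then
\begin{equation}\label{eq:max}
\sum_ia_i(1-d_{ij})\ge1\qquad\text{for every }j\in L.
\end{equation}
The next lemma is essentially the upper bound of~\cite{EHSSS}, expressed in terms of profiles.

\begin{lemma}\label{lem:greedy}
Let $\bw\ge0$ be non-zero, with support $L$. Suppose that $\sum_jw_j(1-d_{ij})\le\|\bw\|/x$ for all $i\in L$. Then some profile supported in $L$ has norm at least $x$.
\end{lemma}

\begin{proof}
Take $\ba$ as in~\eqref{eq:max}. Multiplying~\eqref{eq:max} by $w_j$ and summing over $j$ gives $\|\bw\|\le\|\ba\|\|\bw\|/x$.
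\end{proof}

\begin{lemma}\label{lem:frac}
Let $x\ge1$, and suppose that every row of $D$ has sum at least $(1-1/x)m$. Let $\mathcal T$ be the set of vectors $\bt\ge0$ such that $\|\bt\|=x$ and $\bt\le\ba$ for some profile $\ba$.
\begin{itemize}
\item[(i)] The all-ones vector $\mathbf1$ is a non-negative combination of members of $\mathcal T$.
\item[(ii)] If $I\subset[m]$ and $|I|\ge(1-1/x)m$, then some profile $\ba$ has $\|\ba\|\ge x$ and $\ba(I)\ge x-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\mathcal T$ is a finite union of polytopes, so the cone it generates is closed. Choose $\bz=\sum_\bt\lambda_\bt\bt\le\mathbf1$ in this cone with $\|\bz\|$ maximum. Suppose that $\bw:=\mathbf1-\bz$ is non-zero, and let $L$ be its support.

Let $j\in L$ and $\lambda_\bt>0$. We claim that $\sum_it_i(1-d_{ij})\ge1$. Otherwise $\|j*\bt\|>x$ by~\eqref{eq:front}. The vector $j*\bt$ is bounded above by a profile, so it lies in the cone. It is at most $\bt$ in every coordinate other than $j$, and $z_j<1$. Hence replacing a small multiple of $\bt$ by the same multiple of $j*\bt$ increases $\|\bz\|$ while keeping $\bz\le\mathbf1$, a contradiction.

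Summing over $\bt$ gives $\sum_iz_i(1-d_{ij})\ge\|\bz\|/x$ for all $j\in L$. Since $\sum_i(1-d_{ij})\le m/x$, it follows that $\sum_iw_i(1-d_{ij})\le\|\bw\|/x$ for all $j\in L$. By Lemma~\ref{lem:greedy}, some member of $\mathcal T$ is supported in $L$. Adding a small multiple of it to $\bz$ gives a contradiction. This proves (i).

For (ii), write $\mathbf1=\sum\lambda_\bt\bt$. Then $\sum\lambda_\bt=m/x$ and $\sum\lambda_\bt\bt(I)=|I|\ge(x-1)m/x$. So some $\bt\in\mathcal T$ has $\bt(I)\ge x-1$.
\end{proof}

\subsection{Embedding cliques}

A \emph{clique vector} is an integer vector $\bb\ge0$ such that $\bb\le\lceil r\ba\rceil$ for some profile $\ba$. Related ordered embeddings appear in~\cite{EHSSS,LRSS}.

\begin{lemma}\label{lem:embed}
Let $1/n\ll\alpha\ll1/m_0\ll\eps\ll\gamma\ll\zeta,1/k,1/r$, and let $G$ be an $n$-vertex graph with $\alpha_r(G)\le\alpha n$. Then there are $m\le m_0$, a partition $V(G)=V_0\cup V_1\cup\dots\cup V_m$ with $|V_0|\le\eps n$ and $|V_1|=\dots=|V_m|=N$, a spanning subgraph $G'$ and an $m\times m$ pattern $D$, with the following properties.
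\begin{itemize}
\item[(R1)] If $d_{ij}>0$, then $(V_i,V_j)$ is $\eps$-regular in $G'$ with density $d_{ij}+\zeta$.
\item[(R2)] Every row of $D$ has sum at least $(\delta(G)/n-3\zeta)m$, and the cut distance between $G$ and $W_D$ is $O(\zeta)$.
\item[(R3)] Let $\bb$ be a clique vector with $\|\bb\|\le k$. For $i\in\supp\bb$, let $U_i\subset V_i$ have size at least $\gamma N$. Then $G$ has a clique consisting of $b_i$ vertices from each $U_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the degree form of the regularity lemma~\cite[Theorem 1.10]{KS} with parameters $\eps$ and $\zeta$. It gives a partition and a subgraph $G'$ in which every degree has dropped by at most $(\zeta+\eps)n$, each $V_i$ with $i\ge1$ is independent, and each pair $(V_i,V_j)$ is $\eps$-regular with density $0$ or greater than $\zeta$. Subtract $\zeta$ from the non-zero densities to obtain $D$. Then (R1) and (R2) hold.

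For (R3), discard from the underlying sequence the repeated indices and the indices outside $\supp\bb$. After relabelling, the sequence is $1,\dots,s$ with $s\le k$, all $d_{jl}$ with $j<l\le s$ are positive, and $b_l\le\lceil r\prod_{j<l}d_{jl}\rceil$. We treat $l=s,s-1,\dots,1$ in turn. Each $U_j$ will be shrunk at most $k$ times, each time to at least a $\zeta2^{-r-1}$ fraction of its size. So it always has at least $2k\eps N$ vertices.

At step $l$, all but $k\eps N$ vertices of $U_l$ have at least $(d_{jl}+\zeta/2)|U_j|$ neighbours in $U_j$ for every $j<l$. Among these vertices we find a copy of $K_r$, with vertex set $A$, say. Now take each $j<l$ in turn. On average a vertex of $U_j$ has at least $(d_{jl}+\zeta/2)|A|$ neighbours in $A$. So at least $\zeta|U_j|/2$ vertices of $U_j$ have at least $d_{jl}|A|$ neighbours in $A$. By the pigeonhole principle, some $A'\subset A$ with $|A'|\ge d_{jl}|A|$ has at least $\zeta2^{-r-1}|U_j|$ common neighbours in $U_j$. Replace $A$ by $A'$, and $U_j$ by this common neighbourhood.

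At the end of the step, $|A|\ge r\prod_{j<l}d_{jl}$, so $|A|\ge b_l$. Moreover $A$ is complete to every $U_j$ with $j<l$. Keeping $b_l$ vertices of $A$ at each step gives the clique.
\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Apply Lemma~\ref{lem:embed} with $\zeta\ll\mu,\xi$, and Lemma~\ref{lem:frac}(i) with $x=k/r$. Let $\bt\in\mathcal T$. The vector $r\bt$ has integer sum $k$, so it is a convex combination of integer vectors of sum $k$ lying between $\lfloor r\bt\rfloor$ and $\lceil r\bt\rceil$. These are clique vectors. Hence $\mathbf1=\sum\lambda_\bb\bb$ with $\lambda_\bb\ge0$, where $\bb$ runs over the clique vectors of norm $k$.

For each $\bb$ choose $\lfloor(1-\gamma)\lambda_\bb N\rfloor$ cliques as in (R3), one at a time and all disjoint. This is possible because every cluster keeps at least $\gamma N$ unused vertices. At most $(\gamma+\eps)n+O(1)\le\xi n$ vertices remain uncovered.
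\end{proof}

For the other two propositions we apply Lemma~\ref{lem:embed} with $\zeta\ll\mu$, and define $x$ by $1-1/x=\eta+\mu/2$. (We may assume that $\eta+\mu<1$.) By (R2), every row of $D$ has sum at least $(1-1/x)m$. Also $x>M_r(F)$, that is,
\begin{equation}\label{eq:x}
x>2,\qquad rx>k,\qquad r(x-1)>\delta(F)-1.
\end{equation}

Call a clique vector $\bb$ \emph{$I$-heavy} if $\|\bb\|=k-1$ and $\bb(I)\ge\delta(F)$. Since $\delta(F)\le k-1$, the following is immediate from the definitions.
\begin{itemize}
\item[$(*)$] Let $\ba$ be a profile with $r\|\ba\|>k$ and $r\ba(I)>\delta(F)-1$. Then there are an $I$-heavy $\bb$ and an index $i$ with $\bb+\be_i\le\lceil r\ba\rceil$.
\end{itemize}
By Lemma~\ref{lem:frac}(ii) and~\eqref{eq:x}, an $I$-heavy vector exists whenever $|I|\ge(1-1/x)m$. We will use heavy vectors as follows: a copy of $K_{k-1}$, together with a further vertex having at least $\delta(F)$ neighbours in it, contains a copy of $F$.

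\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Given a vertex $u$, let $I=\{i\in[m]:|N(u)\cap V_i|\ge\gamma N\}$. Then $|I|\ge(\eta+\mu-\gamma-\eps)m\ge(1-1/x)m$, so there is an $I$-heavy vector. Apply (R3) to it, with $U_i=N(u)\cap V_i$ for $i\in I$ and $U_i=V_i\setminus\{u\}$ otherwise. The resulting clique and $u$ span a copy of $F$.
\end{proof}

\section{Absorbing sets}\label{sec:abs}

An \emph{absorber} for a $k$-set $S$ is a set $T$, disjoint from $S$, such that both $T$ and $T\cup S$ induce graphs with $F$-factors. We use the following lemma of Nenadov and Pehova, which builds on an idea of Montgomery~\cite{Mon}. See also~\cite[Section 3]{HMWY}.

\begin{lemma}[{\cite[Lemma 2.2]{NP}}]\label{lem:NP}
For all $t\in\mathbb N$ and $\beta>0$ there is $\xi>0$ such that the following holds for large $n$. Suppose that in an $n$-vertex graph $G$ every $k$-set has $\beta n$ pairwise disjoint absorbers of size at most $kt$. Then there is a set $A$ of at most $\beta n$ vertices such that $G[A\cup R]$ has an $F$-factor for every $R\subset V(G)\setminus A$ with $|R|\le\xi n$ and $|A\cup R|\in k\mathbb N$.
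\end{lemma}

We find the absorbers with the connectors of Lo and Markstr\"om~\cite{LM} and the transferrals of Keevash and Mycroft~\cite{KM}, which were combined in this setting in~\cite{HMWY}. The new step is Claim~\ref{cl:conn}, which excludes divisibility barriers.

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Keep the setting of~\eqref{eq:x}, and choose $\xi\ll\beta\ll1/m_0$. For $i\in[m]$ let $\Gamma(i)=\{j:d_{ij}>0\}$. Then $|\Gamma(i)|\ge(1-1/x)m$, so we can fix a $\Gamma(i)$-heavy vector $\bb^i$.

Let $U_i$ be the set of vertices of $V_i$ that have at least $\zeta N/2$ neighbours in $V_j$, in the graph $G'$, for every $j\in\Gamma(i)\cap\supp\bb^i$. By (R1), $|V_i\setminus U_i|\le k\eps N$. Put $U=\bigcup_iU_i$ and $B=V(G)\setminus U$, so that $|B|\le(k+1)\eps n$. We say that a structure exists \emph{robustly} if it can be found in $G[U\setminus W]$ for every set $W$ of at most $\eps N$ vertices.

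A \emph{connector} for two vertices $u,u'$ is a set $S$, containing neither of them, such that both $S\cup\{u\}$ and $S\cup\{u'\}$ span $F$-factors.

\begin{claim}\label{cl:connector}
Any two vertices $u,u'\in U_i$ robustly have a connector of size $2k-1$.
\end{claim}

\begin{proof}
Fix $W$. By (R1), all but $2k\eps N$ vertices $v\in V_i$ have the following property: for each $j\in\Gamma(i)\cap\supp\bb^i$, the vertex $v$ has at least $\zeta^2N/4$ common neighbours with $u$ in $V_j$, and the same holds with $u'$. Choose such a $v$ in $U_i\setminus(W\cup\{u,u'\})$.

Apply (R3) twice to $\bb^i$. This gives disjoint $(k-1)$-cliques $S$ and $S'$ in $U\setminus(W\cup\{u,u',v\})$ such that $S$ contains at least $\delta(F)$ common neighbours of $u$ and $v$, and $S'$ contains at least $\delta(F)$ common neighbours of $u'$ and $v$. Then $S\cup S'\cup\{v\}$ is a connector for $u,u'$.
\end{proof}

The \emph{index vector} of a set $S\subset U$ is $(|S\cap U_i|)_{i\in[m]}$. Call a vector \emph{robust} if a copy of $F$ with that index vector exists robustly. By (R3), every clique vector of norm $k$ is robust. Define a graph $\Lambda$ on $[m]$ by joining $i$ and $j$ if $\be_i-\be_j$ is a difference of two robust vectors.

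\begin{claim}\label{cl:conn}
The graph $\Lambda$ is connected.
\end{claim}

\begin{proof}
Put $y=(\delta(F)-1)/r$. We first make two observations about a profile $\ba$ with $\|\ba\|\ge x$.

First, $\supp\ba$ lies in a single component of $\Lambda$. Indeed, $\|\lceil r\ba\rceil\|\ge k+1$ by~\eqref{eq:x}. So for distinct $i,j\in\supp\ba$ there is $\bb\le\lceil r\ba\rceil$ with $\|\bb\|=k+1$ and $b_i,b_j\ge1$. Both $\bb-\be_i$ and $\bb-\be_j$ are robust.

Second, if $j\notin\supp\ba$ and $\ba(\Gamma(j))>y$, then $j$ lies in the same component. Indeed, by $(*)$ there are a $\Gamma(j)$-heavy $\bb$ and an $i\in\supp\ba$ such that $\bb+\be_i$ is a clique vector, and hence robust. The vector $\bb+\be_j$ is robust too. To see this, use (R1) to pick $u\in U_j\setminus W$ with at least $\zeta N/2$ neighbours in $V_l$ for each $l\in\Gamma(j)\cap\supp\bb$, and apply (R3) to $\bb$ inside these neighbourhoods.

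Now suppose that $\Lambda$ is disconnected, and let $L$ be a component with $\sigma:=|L|/m\le\frac12$. By Lemma~\ref{lem:frac}(i), some profile of norm at least $x$ has support meeting $L$, and so contained in $L$. Let $\ba$ have maximum norm among the profiles supported in $L$, and put $K=\|\ba\|\ge x$. Then
\[\sum_ia_i(1-d_{ij})\ge\begin{cases}1&\text{if }j\in L,\\K-y&\text{if }j\notin L,\end{cases}\]
by~\eqref{eq:max} and the second observation respectively. Average this over $j\in[m]$ and use the bound on the row sums of $D$. As $K-y\ge x-y>1$ and $\sigma\le\frac12$, we get
\[\frac Kx\ge\sigma+(1-\sigma)(K-y)\ge\frac{1+K-y}2.\]
This rearranges to $K(x-2)/x\le y-1$. Since $K\ge x>2$, we conclude that $x\le1+y$, contradicting~\eqref{eq:x}.
\end{proof}

Let $S\subset U$ be a $k$-set, and let $W$ be a set of at most $\eps N/2$ vertices. Fix a robust vector $\bb$. By Claim~\ref{cl:conn}, the index vector of $S$ equals $\bb$ plus a sum of at most $km$ differences of robust vectors. Hence there are $F$-tilings $\mathcal P$ and $\mathcal Q$ in $U\setminus(W\cup S)$, disjoint from each other and each with at most $km+1$ members, such that $X:=S\cup V(\mathcal P)$ and $Y:=V(\mathcal Q)$ have the same index vector.

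Match $X$ with $Y$ so that matched vertices lie in the same $U_i$. By Claim~\ref{cl:connector} we can choose disjoint connectors for the matched pairs, avoiding $W\cup X\cup Y$. Let $Z$ be their union. Both $X\cup Z$ and $Y\cup Z$ span $F$-factors. Adding $\mathcal Q$ to the first and $\mathcal P$ to the second shows that $V(\mathcal P)\cup V(\mathcal Q)\cup Z$ is an absorber for $S$. Its size is bounded in terms of $k$ and $m_0$.

Since $W$ was arbitrary, every $k$-set in $U$ has $\beta|U|$ disjoint absorbers of bounded size in $G[U]$. Lemma~\ref{lem:NP}, applied to $G[U]$, gives the set $A$. Finally $|A|+|B|\le(k+2)\eps n\le\mu n/(2k)$.
\end{proof}

\section{Constructions}\label{sec:const}

Our building block is the Bollob\'as--Erd\H os graph. The ideas of taking products of such graphs, and of placing a sparse random hypergraph on a blow-up of the product, are due to Balogh and Lenz~\cite{BL}. Their products ask for adjacency in every coordinate, which gives densities that are powers of $\frac12$. We use factors of rapidly increasing size, so that dense sets contain exact boxes. This lets us also ask for adjacency in \emph{some} coordinate, and so reach a dense set of densities.

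\subsection{Ingredients}

\begin{theorem}[Bollob\'as and Erd\H os~\cite{BE}]\label{thm:BE}
For every $\nu>0$ there is a $K_4$-free graph with vertex classes $X$ and $Y$, of equal size $n_0$, whose independence number is at most $\nu n_0$ and in which $e(X,Y)\ge(\frac12-\nu)n_0^2$.
\end{theorem}

In such a graph, all $A\subset X$ and $B\subset Y$ satisfy
\begin{equation}\label{eq:disc}
\big|e(A,B)-\tfrac12|A||B|\big|\le6\nu n_0^2.
\end{equation}
Indeed, the vertices of $X$ with more than $(|B|+\nu n_0)/2$ neighbours in $B$ form an independent set, because the common neighbourhood of any two of them contains an edge. So $e(A,B)\le\frac12|A||B|+\frac32\nu n_0^2$. Applying this to the other three pairs formed by $A$, $B$ and their complements gives the lower bound.

The \emph{incidence graph} of a hypergraph joins each vertex to the hyperedges containing it. We say that the hypergraph has \emph{girth greater than $g$} if its incidence graph has no cycle of length at most $2g$. Its \emph{shadow} is the graph in which two vertices are adjacent when they share a hyperedge. The next lemma is a standard deletion argument; compare~\cite{BL}.

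\begin{lemma}\label{lem:sparse}
Let $\alpha>0$ and $g\in\mathbb N$. Let $Z$ be a finite set and $\mathcal E\subset Z^r$. Suppose that every set of at least $\alpha|Z|/2$ points of $Z$ contains all entries of some member of $\mathcal E$. Let $V$ be a set of size $N$ and let $\pi:V\to Z$ have fibres of equal size, where $N$ is large. Then there is an $r$-uniform hypergraph on $V$ with $O(N)$ hyperedges and girth greater than $g$, such that every set of $\alpha N$ vertices contains a hyperedge, and every hyperedge has an ordering that $\pi$ maps into $\mathcal E$.
\end{lemma}

\begin{proof}
Call an $r$-tuple of distinct vertices \emph{valid} if $\pi$ maps it into $\mathcal E$. A set $S$ of $\alpha N$ vertices contains at least an $\alpha/2$ fraction of at least $\alpha|Z|/2$ fibres. So $S$ contains at least $cN^r$ valid tuples, where $c>0$ does not depend on $N$ or $S$.

Select each valid tuple independently with probability $32c^{-1}N^{1-r}$. By Chernoff's inequality and a union bound over the at most $2^N$ sets $S$, with high probability each $S$ contains at least $16N$ selected tuples, and $O(N)$ are selected in total. A cycle of length $2l$ in the incidence graph involves $l$ tuples spanning at most $l(r-1)$ vertices. So the expected number of cycles of length at most $2g$ is $O(1)$, and with high probability there are at most $N$. Delete one tuple from each.
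\end{proof}

\begin{lemma}\label{lem:block}
Let $H$ be a subgraph of the shadow of a hypergraph of girth greater than $v(H)$.
\begin{itemize}
\item[(i)] If $H$ is $2$-connected, then $V(H)$ lies in one hyperedge.
\item[(ii)] If $\alpha^*(H)<h$ and $v(H)>4h$, then some hyperedge contains all but at most $3h$ vertices of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
The part $T$ of the incidence graph spanned by $V(H)$ and the hyperedges is a forest. If two edges of $H$ at a vertex lie in different hyperedges, then this vertex separates their other ends in $T$, and hence in $H$. This gives (i).

For (ii), choose a node $z$ of $T$ such that each component of $T-z$ contains at most $v(H)/2$ vertices of $H$. Let $R=V(H)\setminus\{z\}$ if $z$ is a vertex, and $R=V(H)\setminus z$ if $z$ is a hyperedge. No edge of $H$ joins a vertex of $R$ to a vertex in another component of $T-z$.

Suppose that a component contains at least $h$ vertices of $R$. The other components contain at least $v(H)/2-1\ge h$ vertices of $H$, so there is a hole of size $h$, a contradiction. Thus each component contains fewer than $h$ vertices of $R$. If $|R|\ge3h$, we can then split the components into two groups, each containing at least $h$ vertices of $R$, which again gives a hole. Hence $|R|<3h$, and as $v(H)>4h$, the node $z$ is a hyperedge.
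\end{proof}

\subsection{Realising a pattern}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Write $\vartheta=1-2^{-q}$ and $d_{ij}=\vartheta^{e_{ij}}$ for $i\ne j$. Between $i$ and $j$ we place $e_{ij}$ \emph{links}, and each link consists of $q$ \emph{coordinates}. Number all the coordinates $1,\dots,p$, and let $P_i$ be the set of coordinates belonging to links at $i$. Put $C=m2^p+4m+p$ and $g=\lfloor\kappa(D)r+Ch\rfloor+1$.

\medskip\noindent\emph{The product.} Set $\gamma_1=\alpha/2$. For $c=1,\dots,p$ in turn, take a graph $\Gamma_c$ from Theorem~\ref{thm:BE} with parameter $\min\{\gamma_c/4,\nu/(6p)\}$. Let $n_c$ be the size of its classes, and set $\gamma_{c+1}=\gamma_c/(2n_c^2)$. If $c$ belongs to a link between $i$ and $j$, name the two classes $X_{c,i}$ and $X_{c,j}$. Let $Z_i=\prod_{c\in P_i}X_{c,i}$.

A \emph{box} in $Z_i$ is a set $\prod_{c\in P_i}\{x_c^0,x_c^1\}$ in which each $x_c^0x_c^1$ is an edge of $\Gamma_c[X_{c,i}]$. Its points are indexed by $\{0,1\}^{P_i}$.

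Every $S\subset Z_i$ of density at least $\gamma_1$ contains a box. To see this, let $c$ be the first coordinate of $P_i$, so that $S$ has density at least $\gamma_c$. At least a $\gamma_c/2$ fraction of the lines in direction $c$ meet $S$ in a set of density at least $\gamma_c/2$, and each of these sets contains an edge of $\Gamma_c$. Hence one edge $x_c^0x_c^1$ works for at least a $\gamma_{c+1}$ fraction of the lines. These lines form a subset of the product of the remaining coordinates, and we repeat the argument with that subset.

\medskip\noindent\emph{Edges inside the classes.} Fix a map $\phi_i:[r]\to\{0,1\}^{P_i}$ whose fibres have size at most $\lceil r2^{-|P_i|}\rceil$. Each box in $Z_i$ gives an $r$-tuple, whose $a$th entry is the point of the box with index $\phi_i(a)$. Let $\mathcal E_i$ be the set of these tuples.

Let $N$ be large and divisible by every $|Z_i|$. Apply Lemma~\ref{lem:sparse} to $\mathcal E_i$ to obtain $\pi_i:V_i\to Z_i$ and a hypergraph on $V_i$ of girth greater than $g$. Let $G[V_i]$ be its shadow. Then (G1) holds, and $e(G[V_i])=O(N)$. We fix for each hyperedge an ordering and a box as above, and we say that its $a$th vertex has \emph{index} $\phi_i(a)$ in it.

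\medskip\noindent\emph{Edges between the classes.} Let $u\in V_i$ and $v\in V_j$ with $i\ne j$. The pair $uv$ \emph{passes} a link between $i$ and $j$ if, for at least one coordinate $c$ of the link, $\pi_i(u)_c$ and $\pi_j(v)_c$ are adjacent in $\Gamma_c$. Join $u$ and $v$ if they pass every link between $i$ and $j$.

If $E_c$ denotes the indicator of adjacency in coordinate $c$, then the indicator of the edge $uv$ is
\[\prod_{\text{links }\ell}\Big(1-\prod_{c\in\ell}(1-E_c)\Big).\]
Replace the $E_c$ by $\frac12$ one at a time. Each replacement changes the expression by $E_c-\frac12$ times a factor of absolute value at most $1$ that does not involve coordinate $c$. Note that~\eqref{eq:disc} remains true, by bilinearity, when $A$ and $B$ are replaced by $[0,1]$-valued weights. Fixing the other coordinates, we see that each replacement changes the sum over any $A\times B\subset V_i\times V_j$ by at most $\nu N^2/p$. The final expression is $\vartheta^{e_{ij}}=d_{ij}$, so (G2) holds.

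\medskip\noindent\emph{Subgraphs without holes.} Suppose that (G3) fails. Passing to an induced subgraph of the offending graph, we find $H\subset G$ with $\alpha^*(H)<h$ and $v(H)=g$. By Lemma~\ref{lem:block}(ii), we can delete at most $4h$ vertices of $H$ from each class so that what remains in $V_i$ is either empty or a subset $A_i$ of one hyperedge. Let $I$ be the set of those $i$ for which it is non-empty.

Consider a link $\ell$ between $i,j\in I$. For each $c\in\ell$, the boxes of the two hyperedges contain edges $x_c^0x_c^1$ in $X_{c,i}$ and $y_c^0y_c^1$ in $X_{c,j}$. As $\Gamma_c$ is $K_4$-free, there are $\xi_c,\xi_c'\in\{0,1\}$ such that $x_c^{\xi_c}$ and $y_c^{\xi'_c}$ are not adjacent. Let $S\subset A_i$ consist of the vertices whose index restricts to $\xi$ on $\ell$, and let $S'\subset A_j$ consist of those whose index restricts to $\xi'$. No pair in $S\times S'$ passes $\ell$, so there is no edge between $S$ and $S'$. Hence one of these two sets has fewer than $h$ vertices. Mark that set for deletion, and \emph{charge} $\ell$ to the corresponding end.

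Do this for every link within $I$, and delete the marked sets. Suppose that $c_i$ links are charged to $i$. Different links use disjoint sets of coordinates, so the surviving vertices of $A_i$ have at most $\vartheta^{c_i}2^{|P_i|}$ different indices. Hence there are at most $\vartheta^{c_i}r+2^p$ of them, and
\[v(H)\le r\sum_{i\in I}\vartheta^{c_i}+m2^p+4mh+ph.\]

It remains to show that $\sum_{i\in I}\vartheta^{c_i}\le\kappa(D)$ however the links within $I$ are charged to their ends. Choose the charging that maximises this sum. If a link between $i$ and $j$ is charged to $i$, then moving it to $j$ does not increase the sum. That is,
\[\vartheta^{c_i-1}+\vartheta^{c_j+1}\le\vartheta^{c_i}+\vartheta^{c_j},\]
which gives $c_i>c_j$. So if we list $I$ in non-decreasing order of $c_i$, every link is charged to its later end. Then $\vartheta^{c_i}$ is the product of $d_{ji}$ over all earlier $j$, and the sum is the norm of a profile. Therefore $v(H)\le\kappa(D)r+Ch<g$, a contradiction.
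\end{proof}

\subsection{Lower bounds for tilings}

We use three barriers. The first two are standard (see~\cite{HMWY,NP}), and the shape of the third is taken from~\cite{CHKWY}. Let $F$ be a connected graph on $k$ vertices, and put $T=1/(1-\tau_r(F))$.

\medskip\noindent\emph{Divisibility barrier.} Take two disjoint cliques of almost equal sizes, neither divisible by $k$. This graph has no $F$-factor, so $T\ge2$.

\medskip\noindent\emph{Space barrier.} By Lemma~\ref{lem:sparse} with $|Z|=1$, there is a hypergraph of girth greater than $k$ on a large set $Y$ whose shadow has $r$-independence number $o(|Y|)$. Join a clique completely to this shadow. If every copy of $F$ has at most $f<k$ vertices in $Y$, then taking $|Y|$ just above $fn/k$ rules out an $F$-factor. Thus $T\ge k/f$.

\medskip\noindent\emph{Cover barrier.} Suppose that for every $\alpha>0$ there are arbitrarily large graphs $G_0$, on $n_0$ vertices say, with $\delta(G_0)\ge\rho n_0$ and $\alpha_r(G_0)\le\alpha n_0$, that contain no copy of $F[N_F(w)]$ for any $w\in V(F)$. Add a vertex $v$ whose neighbourhood is $V(G_0)$. Also add a clique on at least $(1-\rho)n_0$ new vertices, joined completely to $G_0$ and as small as possible subject to $k$ dividing the total order. The resulting graph has $(2-\rho)n_0+O(1)$ vertices and minimum degree at least $n_0$, and $v$ lies in no copy of $F$. Thus $\tau_r(F)\ge1/(2-\rho)$, that is, $T\ge1+1/(1-\rho)$.

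\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Here $M_r(F)=\max\{2,k/r\}$, so Theorem~\ref{thm:upper} gives the upper bound. Any $r+1$ vertices of $F$ induce a $2$-connected graph. By Lemma~\ref{lem:block}(i), the space barrier applies with $f=r$. Together with the divisibility barrier this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. Let $\eps<\frac12$, $h=\alpha^*(F)+1\le\beta r$ and $y=\delta(F)/r$. It is enough to show that $T\ge(1-2\eps)\max\{2,k/r,1+y\}$ when $\beta$ is small.

We know that $T\ge2$. By Lemma~\ref{lem:block}(ii), in the space barrier each copy of $F$ has at most $r+4h$ vertices in $Y$. So $T\ge k/(r+4h)\ge(1-\eps)k/r$. If $y\le1+\eps$, then $2\ge(1-2\eps)(1+y)$. If $y\ge1/\eps$, then $(1-\eps)k/r\ge(1-\eps)y\ge(1-2\eps)(1+y)$. We may therefore assume that $1+\eps\le y\le1/\eps$.

There is a finite set of numbers $d$ of the form $(1-2^{-q})^e$, depending only on $\eps$, such that one of them satisfies
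\[y-\eps/2\le\frac1{1-d}\le y-\eps/4.\]
Choose $m=m(\eps)$ so large that $\rho:=d-2/m$ satisfies $1/(1-\rho)\ge y-\eps$. Let $D$ be the $m\times m$ pattern with all off-diagonal entries equal to $d$. Then $\kappa(D)\le1+d+d^2+\dots\le y-\eps/4$. Only finitely many patterns arise in this way, so we may assume that $C(D)\beta<\eps/4$.

Apply Proposition~\ref{prop:real} with $\nu\ll1/m$. Each graph $F[N_F(w)]$ has at least $yr>\kappa(D)r+Ch$ vertices and no hole of size $h$. By (G3), none of them is a subgraph of $G$. By (G2), for $i\ne j$ at most $\sqrt\nu N$ vertices of $V_i$ have fewer than $(d-\sqrt\nu)N$ neighbours in $V_j$. Deleting all such vertices leaves a graph $G_0$ with $\delta(G_0)\ge\rho v(G_0)$. The cover barrier now gives $T\ge1+y-\eps\ge(1-2\eps)(1+y)$.
\end{proof}

\section{Limit objects}\label{sec:graphons}

We use three standard facts about the cut distance~\cite[Chapters 9 and 10]{Lov}: the space of graphons is compact, the counting lemma holds, and weighted samples of a graphon converge to it almost surely.

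\begin{lemma}\label{lem:closure}
The set $\cK_x$ is the closure of $\{W_D:\kappa(D)\le x\}$.
\end{lemma}

\begin{proof}
Let $W\in\cK_x$. Take independent uniform points $z_1,\dots,z_m$ and set $d_{ij}=W(z_i,z_j)$ for $i\ne j$. Almost surely $\kappa(D)\le x$, and $W_D\to W$ as $m\to\infty$.

Conversely, suppose that graphons $W_n\in\cK_x$ converge to $W$. After relabelling, they converge in cut norm. By the counting lemma, the integral of $\sum_l\prod_{j<l}W_n(z_j,z_l)$ over any product set $A_1\times\dots\times A_s$ converges to the corresponding integral for $W$. So the latter is at most $x$ times the measure of the product set. Since this holds for all product sets, $W\in\cK_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $k=v(H_r)$. Apply Lemma~\ref{lem:embed} to a large $H_r$-free graph with small $r$-independence number. If some profile had $r\|\ba\|>k-1$, there would be a clique vector of norm $k$, and (R3) would give a copy of $K_k\supset H_r$. So $\kappa(D)\le(k-1)/r$. Letting $\zeta\to0$, we deduce from (R2) and Lemma~\ref{lem:closure} that
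\begin{equation}\label{eq:incl}
\cW_r(H_r)\subset\cK_{(k-1)/r}.
\end{equation}

Fix $\eps\in(0,1)$. The graphon $(1-\eps)W$ is within distance $\eps$ of $W$, and
\begin{equation}\label{eq:scale}
\kappa((1-\eps)W)-1\le(1-\eps)(\kappa(W)-1).
\end{equation}
By~\eqref{eq:incl} and~\eqref{eq:scale}, for large $r$ every member of $\cW_r(H_r)$ is within distance $\eps$ of $\cK_x$.

For the other direction, use compactness, Lemma~\ref{lem:closure}, \eqref{eq:scale} and the continuity of $\kappa(D)$. They give finitely many dyadic patterns $D$ with $\kappa(D)<x$ such that every member of $\cK_x$ is within distance $4\eps$ of one of the graphons $W_D$. Put $h=\alpha^*(H_r)+1=o(r)$. For large $r$, each of these patterns satisfies $\kappa(D)r+C(D)h<v(H_r)$. Proposition~\ref{prop:real}, with $\alpha,\nu\to0$, then shows that $W_D\in\cW_r(H_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
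The constant graphon $1-1/x$ lies in $\cK_x$ and has $K_s$-density $(1-1/x)^{\binom s2}$. By Theorem~\ref{thm:limit}, Lemma~\ref{lem:closure} and the continuity of clique densities, it suffices to show that no pattern $D$ with $\kappa(D)\le x$ has larger $K_s$-density.

For a probability vector $\bw$ let
\[f_s(\bw)=\sum_{i_1,\dots,i_s}\ \prod_lw_{i_l}\prod_{j<l}d_{i_ji_l},\]
and let $\lambda_s$ be the maximum of $f_s$. At a maximiser, the partial derivatives in all directions of its support are equal. For $s=2$ this says that $\sum_jw_j(1-d_{ij})=1-\lambda_2$ for all $i\in\supp\bw$. Lemma~\ref{lem:greedy} gives $\kappa(D)\ge1/(1-\lambda_2)$, so $\lambda_2\le1-1/x$.

Now let $s\ge3$ and $\lambda_s>0$, and let $\bw$ maximise $f_s$. Put $\Delta_i=\sum_jw_jd_{ij}$. Since $\sum_iw_i\Delta_i\le\lambda_2$, some $i\in\supp\bw$ has $\Delta_i\le\lambda_2$. The equality of the partial derivatives gives $\lambda_s=\Delta_i^{s-1}f_{s-1}(\bw')$, where $w'_j=w_jd_{ij}/\Delta_i$. Hence $\lambda_s\le\lambda_2^{s-1}\lambda_{s-1}$, and by induction $\lambda_s\le(1-1/x)^{\binom s2}$.
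\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} does not solve Problem~\ref{p:main} for every pair $F,r$. It is asymptotic in $r$, and it says nothing about graphs with large holes. Some hypothesis of this kind is needed, since every bipartite $F$ has $\tau_r(F)\le\frac12$ by~\cite{KO}, whatever its order. For fixed $r$, the cover barrier brings in the Ramsey--Tur\'an density of the family $\{F[N_F(w)]:w\in V(F)\}$. An exact formula for all $F$ is therefore likely to be difficult.

Han, Morris, Wang and Yang~\cite{HMWY} also consider the stronger hypothesis that $G$ has no linear $r$-partite hole, meaning that any $r$ disjoint sets of linear size span a transversal copy of $K_r$. Theorem~\ref{thm:upper} holds under this hypothesis as well. Our construction finds its boxes inside a single dense set, and we do not know whether Theorems~\ref{thm:main} and~\ref{thm:limit} remain true in that setting.

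\end{document}
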